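\documentclass[a4paper,11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\divi}{\mathrm{div}}

\begin{document}

\title[Noether-Severi inequality with correction terms]{The optimal Noether-Severi inequality with irregularity and singularity terms}
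\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $\vol(X) \ge \frac43\chi(\omega_X) + 2(q(X)-1) + \frac{38}{69}l_2(X)$ for every smooth irregular $3$-fold $X$ of general type over $\CC$. Here $l_2(X) \ge 0$ is the contribution of the non-Gorenstein points of a minimal model to the second plurigenus. This strengthens the Noether-Severi inequality of Hu and Zhang, and all three coefficients are optimal. We also determine the canonical models of all $3$-folds attaining the equality. Their Cartier index is one or four.
\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\CC$. Apart from local models, varieties are projective.

\subsection{Motivation}
A smooth irregular surface $S$ of general type satisfies Bombieri's inequality $\vol(S) \ge 2\chi(\omega_S)$ \cite{Bombieri}. If its Albanese map is a fibration by curves of genus two, then Horikawa's work \cite{Horikawa_pencil} accounts for the whole difference between the two sides. It equals $6(q(S)-1)$ plus non-negative contributions of certain singular fibers.

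In dimension three, extending the Gorenstein case \cite{Hu}, Hu and Zhang \cite[Theorem 1.1]{HZ} established the Noether-Severi inequality
\begin{equation} \label{eq: NS}
\vol(X) \ge \frac43\chi(\omega_X)
\end{equation}
for every smooth irregular $3$-fold $X$ of general type. They also found that the equality forces $q(X)=1$ and forces the minimal models of $X$ to be Gorenstein. Later they obtained a version of \eqref{eq: NS} for the geometric genus \cite{HZ_irregular}.

Thus both a larger irregularity and non-Gorenstein singularities increase the volume. The latter are measured by the correction term in Reid's formula \cite[Corollary 10.3]{Reid}:
\begin{equation} \label{eq: RR}
P_2(X) = \frac12\vol(X) + 3\chi(\omega_X) + l_2(X), \qquad l_2(X) = \sum_i \frac{b_i(r_i-b_i)}{2r_i}.
\end{equation}
The sum runs over the basket $\{\frac1{r_i}(1,-1,b_i)\}$ of a minimal model. The number $l_2(X)$ is a birational invariant, and it vanishes exactly when the minimal models are Gorenstein. For an \'etale cover induced from an Albanese curve, both $l_2$ and $q-1$ are multiplied by the degree, as are $\vol$ and $\chi$. So these terms are not of lower order, and one is led to ask:
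\begin{itemize}
\item[(Q1)] Which multiples of $q(X)-1$ and $l_2(X)$ can be added to the right hand side of \eqref{eq: NS}?
\item[(Q2)] Which $3$-folds are extremal for the resulting inequality?
\end{itemize}

There are partial answers. When the Albanese fiber is a $(1,2)$-surface, the term $\frac23(q-1)$ appears in \cite[Proposition 3.3]{HZ}, and the slope inequality of \cite{HZ_slope} gives $2(q-1)$. For regular $3$-folds close to the Noether line, the singularities were determined in \cite{HZ_small} by comparing an upper bound of $P_2$ with \eqref{eq: RR}. These $3$-folds are birationally simple fibrations in $(1,2)$-surfaces \cite{CP,CHPZ}, where each point of type $\frac12(1,1,1)$ adds $\frac16$ to the volume. This suggests the coefficient $\frac23$ for $l_2$, which turns out to be too large.

\subsection{Main results}
Our first theorem answers (Q1).

\begin{theorem}[Theorems \ref{thm: inequality}, \ref{thm: classification} and Proposition \ref{prop: example}] \label{thm: main1}
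Every smooth irregular $3$-fold $X$ of general type satisfies
\begin{equation} \label{eq: main}
\vol(X) \ge \frac43\chi(\omega_X) + 2\left(q(X)-1\right) + \frac{38}{69}\,l_2(X).
\end{equation}
In the case of equality,
\begin{itemize}
\item[(1)] the Albanese image is a curve $B$, and the general Albanese fiber is a $(1,2)$-surface;
\item[(2)] $l_2(X) = \frac{23}{8}\nu$ for an integer $\nu \ge 0$, and the canonical model has Cartier index one if $\nu=0$ and four if $\nu>0$;
\item[(3)] $\pi_1(X) \simeq \pi_1(B)$.
\end{itemize}
For each $q \ge 1$, the equality is attained by $3$-folds with $q(X)=q$, $\chi(\omega_X)>0$ and $l_2(X)>0$. Hence none of the three coefficients can be increased.
\end{theorem}

No assumption is made on the Albanese dimension or on the sign of $\chi(\omega_X)$. The inequality \eqref{eq: NS}, and the fact that its equality forces $q=1$ and $l_2=0$, are formal consequences of \eqref{eq: main}.

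The answer to (Q2) involves two local models.

\begin{defi} \label{def: models}
Let $\CO$ be the local ring of a smooth curve at a point, with a uniformizer $t$. Let $g_i \in \CO[x_0,x_1]$ be homogeneous of degree $i$. A \emph{model of type I} is a hypersurface
$$
z^2 = y^5 + g_2y^4 + g_4y^3 + g_6y^2 + g_8y + g_{10}
$$
in $\PP(1,1,2,5)$ over $\CO$. A \emph{model of type II} is the quotient of a hypersurface
$$
z^2 = sy^5 + g_2y^4 + sg_4y^3 + g_6y^2 + sg_8y + g_{10}
$$
in $\PP(1,1,2,5)$ over $\CO[s]/(s^2-t)$ by $\iota: (s,y,z) \mapsto (-s,-y,-z)$.
\end{defi}

\begin{theorem}[Theorem \ref{thm: classification}] \label{thm: main2}
The equality in \eqref{eq: main} holds if and only if the Albanese image of $X$ is a curve $B$ and the canonical model of $X$ is of type I or II over every point of $B$. The integer $\nu$ is the number of points of type II.
\end{theorem}

For $q=1$ and $\nu=0$, these are the $3$-folds described in \cite[Theorem 1.3]{HZ}.

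\subsection{A corollary}
Put
$$
\epsilon(X) := \vol(X) - \frac43\chi(\omega_X) - 2\left(q(X)-1\right).
$$
Each point of the basket contributes at least $\frac14$ to $l_2$. Thus \eqref{eq: main} gives the following.

\begin{coro}
A minimal irregular $3$-fold $X$ of general type has at most $\frac{138}{19}\epsilon(X)$ non-Gorenstein points.
\end{coro}

The examples in \S\ref{subsection: examples} have $\frac{132}{19}\epsilon(X)$ such points. Since $l_2$ does not control the size of the indices $r_i$, our results do not decide whether the inequality $(K_X \cdot c_2(X)) \le 18K_X^3$, which is \eqref{eq: NS} in the Gorenstein case, holds for all minimal irregular $3$-folds of general type.

\subsection{Outline}
In \S\ref{section: geometry}, we treat $3$-folds fibered by $(1,2)$-surfaces. We use the base-locus section from \cite{HZ}, but we work with the relative bicanonical map and with the multiplication map $\Sym^2 f_*\omega_{X/B} \to f_*\omega_{X/B}^{[2]}$, as is done for genus two fibrations in \cite{Horikawa_pencil,Catanese_Pignatelli}. The coefficient $\frac23$ can fail only because of fibers where this map has rank at most one. The main new point is Lemma \ref{lem: base locus}. It shows by a parity argument that the relevant fibers contain base points of the bicanonical system, and it bounds their multiplicity from below. In \S\ref{section: inequality}, we prove that \eqref{eq: main} is strict for all other irregular $3$-folds. In \S\ref{section: classification}, we prove Theorem \ref{thm: main2} and construct the examples.

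\subsection{Notation and preliminaries}

\subsubsection*{Varieties}
A variety is \emph{minimal} if it is $\QQ$-factorial and terminal with nef canonical divisor. We often write $q=q(X)$. By \eqref{eq: RR}, the inequality \eqref{eq: main} is equivalent to
\begin{equation} \label{eq: main P2}
44\,\vol(X) \ge 19P_2(X) - 11\chi(\omega_X) + 69(q-1).
\end{equation}

\subsubsection*{Surfaces}
An \emph{$(a,b)$-surface} is a surface of general type with volume $a$ and geometric genus $b$. The moving part of a linear system is always taken on a blow-up where it is free, and pullbacks to that blow-up are suppressed. Besides Noether's inequality, we use the following facts on a minimal surface $F$ of general type.
\begin{itemize}
\item[(S1)] A $(1,2)$-surface $F$ is simply connected, and its canonical model is a hypersurface $z^2=y^5+\cdots$ of degree $10$ in $\PP(1,1,2,5)$ \cite{Horikawa2}. So $|K_F|$ has one simple base point, and $|2K_F|$ defines a morphism of degree two onto a quadric cone. The base point is the preimage of the vertex, and the covering involution acts as $-1$ on $H^0(K_F)$.
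\item[(S2)] If $F$ is not a $(1,2)$-surface, then $(K_F \cdot G) \ge 2$ for every moving curve $G$ \cite[\S2]{Chen_Chen}.
\item[(S3)] If $P$ is the moving part of an $r$-dimensional space of sections defining a generically finite map, then $P^2 \ge 2r-4$ \cite[Lemma 1.8]{Ohno}.
\item[(S4)] If $p_g(F)>0$, then $|2K_F|$ is free (see \cite[\S3]{Lopes_Pardini}).
\item[(S5)] If $q(F)>0$, then $K_F^2 \ge 2p_g(F) \ge 2\max\{q(F),\chi(\omega_F)\}$ \cite{Debarre}.
\end{itemize}

\subsubsection*{Fibrations}
Let $X$ be a minimal $3$-fold of general type whose Albanese image is a curve. Let $f: X \to B$ be its Albanese fibration, with general fiber $F$. Then $g(B)=q$. Put $K=K_{X/B}$ and $\CE_m=f_*\CO_X(mK)$. Both $K$ and $\CE_m$ are nef \cite{Ohno,Viehweg}. By the Riemann-Roch theorem on $B$ and the Kawamata-Viehweg vanishing theorem,
\begin{equation} \label{eq: relative}
\begin{split}
K_X^3 &= K^3 + 6K_F^2(q-1), \\
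P_2(X) &= \deg\CE_2 + 3\left(K_F^2+\chi(\omega_F)\right)(q-1).
\end{split}
\end{equation}
If $q(F)=0$, then $R^1f_*\omega_X=0$ and $R^2f_*\omega_X=\omega_B$ \cite{Kollar}, so that
\begin{equation} \label{eq: chi}
\chi(\omega_X) = \deg\CE_1 + \chi(\omega_F)(q-1).
\end{equation}

We also use Xiao's construction \cite{Xiao,Ohno}, valid for any fibration $f$ of $X$ over a curve. Let $D$ be a Weil divisor, and let $\CF \subseteq f_*\CO_X(D)$ be a subbundle of minimal slope $\mu$. On a suitable resolution $\pi: X' \to X$, with general fiber $F'$, we have
\begin{equation} \label{eq: Xiao}
\pi^*D \equiv N + \mu F' + Z.
\end{equation}
Here $Z \ge 0$ is the fixed part of $\CF$, the divisor $N$ is nef, and $N|_{F'}$ is the moving part of the system defined by $\CF$ on $F$.

\section{Bicanonical geometry of $3$-folds fibered by $(1,2)$-surfaces} \label{section: geometry}

In this section, $X$ is a minimal irregular $3$-fold of general type, and the general fiber of its Albanese fibration $f: X \to B$ is a $(1,2)$-surface. Put $d=\deg\CE_1$. By \eqref{eq: RR}, \eqref{eq: relative} and \eqref{eq: chi},
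\begin{equation} \label{eq: basic}
\epsilon(X) = K^3 - \frac43d, \qquad \deg\CE_2 = \frac12K^3 + 3d + l_2(X).
\end{equation}

\subsection{Setting} \label{subsection: setting}
Let $\Gamma$ be the section of $f$ traced out by the base points of the canonical pencils of general fibers. Let $\CS$ be the saturation of $\Sym^2\CE_1$ in $\CE_2$. Then $\CL=\CE_2/\CS$ is a line bundle. Let $Q \subset \PP_B(\CE_2)$ be the relative bicanonical image of $X$. It is a family of cones with the vertex section $\PP_B(\CL)$.

Choose a resolution $\pi: X' \to X$ such that the induced maps $\phi: X' \to Q$ and $X' \to \PP_B(\CS)$ are morphisms. Let $M$ and $N$ be the respective pullbacks of the tautological classes. Then
$$
2\pi^*K = M + \sum_{b \in B} Z_b,
$$
where the fixed part $Z_b$ is an effective $\QQ$-divisor lying over $b$.

Fix $b \in B$ with a uniformizer $t$. We use $dt$ to regard sections of $\CE_m$ near $b$ as pluricanonical forms. Let $\sigma_0,\sigma_1$ be a basis of the stalk $\CE_{1,b}$, and let $u_3 \in \CE_{2,b}$ lift a generator of $\CL_b$. We attach five numbers to $b$. They do not depend on these choices, and they vanish for general $b$.
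\begin{itemize}
\item $\tau_b$ is the length of $\CS_b/\Sym^2\CE_{1,b}$.
\item $\kappa_b$ is the exponent of the highest power of $t$ dividing the quadratic form $R=(\sigma_0^2)(\sigma_1^2)-(\sigma_0\sigma_1)^2$ in $\Sym^2\CS_b$. Thus $t^{-\kappa_b}R=0$ is the equation of $Q$ near $b$.
\item $\beta_b = \frac14 Z_b \cdot \left(4(\pi^*K)^2 + 2\pi^*K \cdot M + M^2\right)$. Each of the three summands is non-negative.
\item $\theta_b \ge 0$ is the local intersection number of $\divi(u_3)$ and $\Gamma$ over $b$.
\item $j_b$ is the order at $b$ of $J=(d\sigma_0 \wedge d\sigma_1)|_\Gamma$.
\end{itemize}
To explain the last item, note that $\sigma_0,\sigma_1$ cut out $\Gamma$ transversally at its generic point. So their Jacobian $J$ along the fibers is a nonzero rational section of $3K|_\Gamma$, and its order at $b$ is a rational number. As $J^2/u_3^3$ is a rational function on $\Gamma$,
$$
n_b := 2j_b - 3\theta_b \in \ZZ.
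$$
Finally, set
\begin{equation} \label{eq: epsilon}
\epsilon_b := \frac{\tau_b}2 - \frac{\kappa_b}4 + \frac{n_b}6 + \frac{\beta_b}2 = \frac{\tau_b}2 - \frac{\kappa_b}4 + \frac{j_b}3 + \frac{\beta_b-\theta_b}2.
\end{equation}

\begin{prop} \label{prop: formula}
We have
$$
\epsilon(X) = \sum_b \epsilon_b, \qquad l_2(X) = \frac32\epsilon(X) + \sum_b \left(\frac{\kappa_b}2-\beta_b\right).
$$
\end{prop}

\begin{proof}
Write $\tau=\sum_b\tau_b$, and similarly for the other numbers. If $H$ is the tautological class of $\PP_B(\CE_2)$, then $Q$ is numerically $2H$ minus $2d+\kappa$ fibers. Since $\deg\phi=2$, we get $M^3=2(2\deg\CE_2-2d-\kappa)$. By definition, $8K^3-M^3=4\beta$. Hence
\begin{equation} \label{eq: 2K3}
2K^3 = \deg\CE_2 - d - \frac\kappa2 + \beta.
\end{equation}
Together with \eqref{eq: basic}, this is the second formula.

Next, $2(K \cdot \Gamma)=\deg\CL+\theta$ and $3(K \cdot \Gamma)=d+j$. So $3\deg\CL=2d+n$. Substituting $\deg\CE_2=3d+\tau+\deg\CL$ into \eqref{eq: 2K3} gives the first formula.
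\end{proof}

\subsection{The relative bicanonical image}
We first list the possibilities for $\CS_b$ when $\kappa_b>0$.

\begin{lemma} \label{lem: lattice}
If $\kappa_b>0$, then for a suitable basis $\sigma_0,\sigma_1$, one of the following holds.
\begin{itemize}
\item[(1)] $\kappa_b=1$. The elements $u_0=\sigma_0^2/t$, $u_1=\sigma_0\sigma_1/t$, $u_2=\sigma_1^2$ span a submodule of $\CS_b$ of colength $\tau_b-2$, and $Q$ is given by $u_0u_2=tu_1^2$.
\item[(2)] $\kappa_b=2$. For $k=\tau_b-3 \ge 0$, the elements $u_0=\sigma_0^2/t$, $u_1=\sigma_0\sigma_1/t^{k+1}$, $u_2=\sigma_1^2/t$ form a basis of $\CS_b$, and $Q$ is given by $u_0u_2=t^{2k}u_1^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Comparing divisors, we see that for $\sigma \in \CE_{1,b}$,
\begin{equation} \label{eq: square}
\sigma^2 \in t^2\CS_b \quad \Longrightarrow \quad \sigma \in t\CE_{1,b}.
\end{equation}
Since $R \equiv 0 \pmod t$, unique factorization shows that the images of $\sigma_0^2$, $\sigma_0\sigma_1$, $\sigma_1^2$ in $\CS_b/t\CS_b$ are $c_0^2u$, $c_0c_1u$, $c_1^2u$ for some vector $u$ and constants $c_i$. We change the basis so that $c_0=0$. Then the three elements in (1) lie in $\CS_b$, and $R=t(u_0u_2-tu_1^2)$. By \eqref{eq: square}, $u_0 \notin t\CS_b$. If also $u_2 \notin t\CS_b$, then (1) holds.

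Otherwise $t^{-1}\Sym^2\CE_{1,b} \subseteq \CS_b$. By \eqref{eq: square}, the kernel of this inclusion modulo $t$ contains no nonzero square, so it has dimension at most one. Hence the cokernel is cyclic, say of length $k$. If $k>0$, it is generated by $t^{-k-1}g$ for a binary quadratic form $g$ which is nondegenerate modulo $t$. Choosing the basis so that $g \equiv \sigma_0\sigma_1 \pmod{t^k}$, we obtain (2).
\end{proof}

\subsection{Two estimates along $\Gamma$}
The next two lemmas are local refinements of the estimates in \cite[Proposition 2.5]{HZ}.

\begin{lemma} \label{lem: theta}
We have $\beta_b \ge \theta_b$.
\end{lemma}

\begin{proof}
Write $M=N+G$, where $G \ge 0$ lies over the vertex section. On each component of $G$, the class $M$ is pulled back from $B$. So $(Z_b \cdot M \cdot G)=0$, and
$$
4\beta_b \ge (Z_b \cdot M^2) = (Z_b \cdot M \cdot N) \ge (Z_b \cdot G \cdot N).
$$
Adding fibers to $N$ does not change the last number. So we may replace $N$ by a general member of a free linear system, and $G \cdot N$ becomes an effective $1$-cycle.

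The vertical components of this cycle are contracted by $\phi$. On those over $b$, the degree of $Z_b$ is that of $2\pi^*K$, hence non-negative. The horizontal part has degree $4$ over $B$ and is mapped onto $\Gamma$, by (S1). Along $G$ and near $b$, we have $Z_b=\pi^*\divi(u_3)$. Thus the horizontal part contributes $4\theta_b$.
\end{proof}

\begin{lemma} \label{lem: Jacobian}
Suppose that $\sigma_0\sigma_1 \in t^k\CS_b$ with $k \ge 0$. Then $j_b \ge k$. If moreover $\theta_b \notin \ZZ$, then $j_b \ge k+\frac12$.
\end{lemma}

\begin{proof}
Let $U$ be the index one cover of $X$ at the point of $\Gamma$ over $b$, and let $\Omega_U$ generate $\omega_U$. Write $\sigma_i=\xi_i\Omega_U$ and $d\xi_0 \wedge d\xi_1 \wedge dt=J_U\Omega_U$. Let $\Gamma'$ be the normalization of a branch of the preimage of $\Gamma$, and let $e$ be its ramification index over $b$. Then $ej_b=\ord(J_U|_{\Gamma'})$ and $e\theta_b \in \ZZ$.

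The divisor $\Delta=\divi(\xi_0\xi_1/t^k)$ is effective. Generically along $\Gamma'$, it consists of two smooth surfaces meeting transversally. Apply adjunction for $K_U+\Delta$ first to the normalization of one of these surfaces, and then to $\Gamma'$. The different is effective at both steps \cite[Proposition 4.5]{Kollar_book}. Therefore the iterated residue $\pm t^kdt/J_U$ of the generator $t^k\Omega_U/(\xi_0\xi_1)$ has non-positive order on $\Gamma'$. This means that $j_b \ge k+1-\frac1e$. If $\theta_b \notin \ZZ$, then $e \ge 2$.
\end{proof}

\subsection{Base points of the relative bicanonical system} \label{subsection: base points}
Let $\Pi$ be an irreducible component of the fiber $Q_b$, with its reduced structure, such that $Q$ is generically smooth along $\Pi$. It is a plane or a quadric cone. For a prime divisor $E \subset X'$ dominating $\Pi$, let $m \in \{1,2\}$ be the ramification index of $\phi$ along $E$, let $a$ be the discrepancy of $E$ over $X$, and let $\zeta$ be the coefficient of $E$ in $Z_b$. A form $u \in \CE_{2,b}$ vanishes along $E$ to the order
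\begin{equation} \label{eq: order}
m\,\ord_\Pi(u) + \zeta + 2a,
\end{equation}
where $\ord_\Pi(u)$ is the order of $u$ as a section of $\CO_Q(1)$.

If $\zeta=0$, then $X \dashrightarrow Q$ is a morphism at the generic point of $\pi(E)$, so $E$ is not $\pi$-exceptional. Thus
\begin{equation} \label{eq: zeta}
\zeta=0 \quad \Longrightarrow \quad a=0.
\end{equation}

\begin{lemma} \label{lem: base locus}
Suppose that $\ord_\Pi(\sigma^2)=1$ for some $\sigma \in \CE_{1,b}$. Then $\zeta \ge \frac m3$ if $\Pi$ is a plane, and $\zeta \ge \frac m2$ if $\Pi$ is a quadric cone.
\end{lemma}

\begin{proof}
\textbf{Step 1}. By (S1), the $3$-form $\sigma$ is anti-invariant under the covering involution of $\phi$. Hence its order along a ramification divisor is even. So its order along $E$ is always divisible by $m$, and \eqref{eq: order} for $u=\sigma^2$ shows that
\begin{equation} \label{eq: parity}
\zeta+2a \ \text{ is an odd multiple of } m.
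\end{equation}
By \eqref{eq: zeta}, $\zeta>0$. We may assume that $\zeta<1$. Then $2a \notin \ZZ$, and $\pi(E)$ is a point of index $r \ge 3$.

\textbf{Step 2}. By the classification of terminal singularities (\cite{Mori}, \cite[\S6]{Reid}), the index one cover of this point is a hypersurface in $\CC^4$, a generator $\Omega_U$ of its canonical sheaf has $\ZZ/r$-weight $1$, and the coordinates $w_1,\ldots,w_4$ have weights
$$
\text{(i) } (c,-c,1,0) \text{ with } \gcd(c,r)=1, \quad \text{or} \quad \text{(ii) } (1,3,1,2) \text{ with } r=4.
$$
Extend $\ord_E$ to a valuation $v$ on the cover. It is positive on the maximal ideal. If $g$ has weight $k$, then $g\Omega_U^{-k}$ is invariant, so $v(g) \equiv ka \pmod \ZZ$.

Put $n=3$ if $\Pi$ is a plane, and $n=4$ otherwise. Choose $g_1\Omega_U^2,\ldots,g_n\Omega_U^2$ in $\CE_{2,b}$ restricting to a basis of the linear forms on $\Pi$. The $g_i$ have weight $-2$, and every nontrivial $\CC$-linear combination of them has value $\zeta$. The residues of their ratios generate a field of transcendence degree two. On the other hand, the residue field of $v$ on $\CC(w_k,w_l)$ has transcendence degree at most one. Therefore:
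\begin{itemize}
\item[$(*)$] modulo elements of value $>\zeta$, the $g_i$ cannot all be polynomials in the same two coordinates.
\end{itemize}
Note also that if $m=2$, then by \eqref{eq: parity} every coordinate of weight $1$ has value at least $1-\frac\zeta2>\frac12$.

\textbf{Step 3}. In case (ii), $\zeta=\frac12$. If $m=2$, then $v(w_1),v(w_3)>\zeta$, contrary to $(*)$. So $m=1$, and the lemma holds.

In case (i), the invariants $w_1w_2$, $w_4$ and $w_1^r$ have value at least $1$. By symmetry, we may assume that $v(w_2) \ge \frac12$. Then $(*)$ gives $\zeta \ge \frac12$, which settles the case $m=1$. Let $m=2$. A monomial of value less than $1$ is now one of
$$
w_1^i, \quad w_1^iw_3 \quad (0 \le i<r), \qquad w_2.
$$
At most one monomial of each of these three kinds has weight $-2$. The $g_i$ are linearly independent modulo elements of value $>\zeta$. Hence $n=3$, and some $w_1^iw_3$ has value at most $\zeta$. So $\Pi$ is a plane and $1-\frac\zeta2 \le \zeta$, that is, $\zeta \ge \frac23$.
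\end{proof}

\begin{coro} \label{coro: beta}
The following statements hold:
\begin{itemize}
\item[(1)] If $\kappa_b=1$ and $\tau_b \le 3$, then $\beta_b \ge \frac16$.
\item[(2)] If $\kappa_b=2$ and $\tau_b \ge 4$, then $\beta_b \ge \frac13$.
\item[(3)] If $\kappa_b=2$ and $\tau_b=3$, then $\beta_b \ge \frac12$. The equality implies that $\zeta=\frac m2$ and $(Z_b \cdot \pi^*K \cdot M)=0$.
\end{itemize}
\end{coro}

\begin{proof}
Summing over the divisors $E$ which dominate $\Pi$, we have $\sum m(M^2 \cdot E)=2\deg\Pi$. So a component $\Pi$ as in Lemma \ref{lem: base locus} contributes at least $\frac23$ to $(Z_b \cdot M^2)$ if it is a plane, and at least $2$ if it is a cone. Recall that $4\beta_b \ge (Z_b \cdot M^2)+2(Z_b \cdot \pi^*K \cdot M)$.

We find such components by Lemma \ref{lem: lattice}. In (3), $Q_b$ is a cone and $\sigma_0^2=tu_0$. In (2), $Q_b$ is the union of the planes $u_2=0$ and $u_0=0$, for which we use $\sigma_0$ and $\sigma_1$ respectively. In (1), if $u_0,u_2$ are independent modulo $t$, we use the plane $u_2=0$ and $\sigma_0$. Otherwise $u_0=cu_2+tu'$ with $c \in \CC^*$, and $u',u_1,u_2$ form a basis of $\CS_b$ because $\tau_b \le 3$. Then $Q$ is given by $cu_2^2=t(u_1^2-u'u_2)$. It is generically smooth along the plane $t=u_2=0$, and $\sigma_1^2=u_2$ has order one there.
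\end{proof}

\subsection{The local inequality}

\begin{prop} \label{prop: local}
For every $b \in B$, we have
$$
\frac{\kappa_b}2 - \beta_b \le \frac6{19}\epsilon_b.
$$
The equality holds if and only if $(\kappa_b,\tau_b,\beta_b,n_b)$ is $(0,0,0,0)$ or $(2,3,\frac12,2)$. In these cases, $\epsilon_b$ is $0$ or $\frac{19}{12}$ respectively.
\end{prop}

\begin{proof}
By Lemma \ref{lem: theta}, $\epsilon_b \ge \frac12\tau_b-\frac14\kappa_b+\frac13j_b$. By Lemma \ref{lem: Jacobian}, $j_b \ge 0$. This proves the proposition when $\kappa_b=0$.

For $\kappa_b>0$, Lemmas \ref{lem: lattice} and \ref{lem: Jacobian} and Corollary \ref{coro: beta} give the following bounds.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
\text{case} & j_b \ge & \epsilon_b \ge & \frac12\kappa_b-\beta_b \le \\ \hline
\kappa_b=1,\ \tau_b \in \{2,3\} & 1 & 13/12 & 1/3 \\
\kappa_b=1,\ \tau_b \ge 4 & 1 & 25/12 & 1/2 \\
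\kappa_b=2,\ \tau_b \ge 4 & 2 & 13/6 & 2/3 \\
\kappa_b=2,\ \tau_b=3,\ \beta_b \ge \frac23 & 1 & 4/3 & 1/3
\end{array}
$$
In each row, $\frac12\kappa_b-\beta_b \le \frac4{13}\epsilon_b<\frac6{19}\epsilon_b$.

There remains the case $\kappa_b=2$, $\tau_b=3$ and $\frac12 \le \beta_b<\frac23$. Here $0 \le \theta_b<\frac23$. We apply Lemma \ref{lem: Jacobian} with $k=1$. If $\theta_b=0$, then $n_b=2j_b \ge 2$. If $\theta_b>0$, then $n_b \ge 3-3\theta_b>1$. Since $n_b$ is an integer, $n_b \ge 2$ in both cases. Thus
$$
\epsilon_b = 1+\frac{n_b}6+\frac{\beta_b}2 \ge \frac{19}{12}, \qquad \frac{\kappa_b}2-\beta_b \le \frac12,
$$
and the result follows.
\end{proof}

\section{The inequality for all irregular $3$-folds} \label{section: inequality}

In this section, $X$ is a minimal irregular $3$-fold of general type, and $a: X \to A$ is its Albanese map.

\subsection{The case of Albanese dimension one}

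\begin{lemma} \label{lem: surface}
Let $F$ be a minimal surface of general type which is neither a $(1,2)$-surface nor a $(2,3)$-surface. Let $V \subseteq H^0(2K_F)$ be a subspace of dimension $r \ge 2$, with moving part $P$. If $p_g(F)>0$, assume that $V \ne H^0(2K_F)$. Then $(K_F \cdot P) \ge r$.
\end{lemma}

\begin{proof}
If $V$ is composed with a pencil, then $(K_F \cdot P) \ge 2(r-1)$ by (S2). So we assume that $V$ defines a generically finite map. Then $r \ge 3$.

By Noether's inequality and the assumption on $F$, we have $h^0(2K_F)=K_F^2+\chi(\omega_F) \le 2K_F^2+1$. If $p_g(F)=0$, then $3 \le r \le K_F^2+1$, so $r \le 2K_F^2-1$. If $p_g(F)>0$ and $r \ge 2K_F^2$, then $r=2K_F^2$ and $V$ is a hyperplane. By (S4), its fixed curves are contracted by the bicanonical morphism, so $(K_F \cdot P)=2K_F^2=r$.

Thus we may assume that $r \le 2K_F^2-1$. By (S3) and the Hodge index theorem,
$$
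(K_F \cdot P)^2 \ge K_F^2P^2 \ge (r+1)(r-2) \ge (r-1)^2.
$$
If all these are equalities, then $r=3$, $P^2=2$ and $P \equiv K_F$. The canonical model of $F$ is then a double plane branched along an octic, so $F$ is a $(2,3)$-surface. This was excluded.
\end{proof}

\begin{prop} \label{prop: albdim 1}
Suppose that $a(X)$ is a curve and that the general Albanese fiber $F$ is not a $(1,2)$-surface. Then \eqref{eq: main P2} holds strictly.
\end{prop}

\begin{proof}
\textbf{Step 1}. We first show that $\deg\CE_2 \le 2K^3$.

If $F$ is a $(2,3)$-surface, then $|2K_F|$ defines a double cover of the Veronese surface in $\PP^5$, which is Chow semistable \cite{Kempf}. By Bost's inequality \cite[\S3]{Bost}, the tautological class $H$ of the relative bicanonical image satisfies $H^3 \ge 3 \cdot 4 \cdot \frac16\deg\CE_2$. Hence $8K^3 \ge 2H^3 \ge 4\deg\CE_2$.

In the other cases, let $\CF_1 \subset \cdots \subset \CF_l=\CE_2$ be the Harder-Narasimhan filtration. Let $r_i$ be the rank and $\mu_i \ge 0$ the minimal slope of $\CF_i$, and let $N_i$ be the nef divisor given by \eqref{eq: Xiao}. Put $N_{l+1}=L=2\pi^*K$, $\mu_{l+1}=0$ and $d_i=(K_F \cdot N_i|_{F'})$. The class $N_{i+1}-N_i-(\mu_i-\mu_{i+1})F'$ is effective. So for every nef divisor $T$ with $T|_{F'} \equiv L|_{F'}$,
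\begin{equation} \label{eq: step}
(T \cdot N_{i+1}^2)-(T \cdot N_i^2) \ge 2(d_i+d_{i+1})(\mu_i-\mu_{i+1}).
\end{equation}
By Lemma \ref{lem: surface}, or by (S2) when $r_i=1$, we have $d_i+d_{i+1} \ge 2r_i$ for $i<l$. This also holds for $i=l$ if $p_g(F)=0$. Recall that $\deg\CE_2=\sum r_i(\mu_i-\mu_{i+1})$.

If $p_g(F)=0$, we sum \eqref{eq: step} with $T=L$ and get $L^3 \ge 4\deg\CE_2$. If $p_g(F)>0$, then by (S4) we may sum over $i<l$ with $T=N_l$. Since $\chi(\omega_F) \le 2K_F^2$, we also have $L^3-N_l^3 \ge 12K_F^2\mu_l \ge 4r_l\mu_l$. Again $L^3 \ge 4\deg\CE_2$.

By \eqref{eq: relative}, we conclude that
\begin{equation} \label{eq: P2 albdim 1}
P_2(X) \le 2K_X^3-\left(9K_F^2-3\chi(\omega_F)\right)(q-1).
\end{equation}

\textbf{Step 2}. Let $q(F)=0$. By \eqref{eq: chi} and \eqref{eq: P2 albdim 1}, the right hand side of \eqref{eq: main P2} is at most
$$
38K_X^3+\left(69-171K_F^2+46\chi(\omega_F)\right)(q-1) \le 38K_X^3.
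$$

\textbf{Step 3}. Let $q(F)>0$. We claim that $\chi(\omega_X) \ge -\frac12K_X^3$. Take a resolution of $X$ which does not change the general fiber, and let $X_k$ be its pullback by an \'etale cover of $B$ of degree $k$. The holomorphic $2$-forms on $X_k$ which restrict to zero on one smooth fiber do so on all smooth fibers. They form a subspace $V$ of codimension at most $p_g(F)$. Vanishing along a smooth fiber, as a section of $\Omega^2_{X_k}$, imposes at most $q(F)$ conditions on $V$.

If $\dim V>mq(F)$, we thus obtain a nonzero map from $\Omega^1_{X_k}$ to a line bundle numerically equivalent to $K_{X_k}-mF$. By Miyaoka's generic semipositivity \cite{Miyaoka}, this class has non-negative intersection with the square of the pullback of $K_X$. That is, $mK_F^2 \le kK_X^3$. Hence
$$
-k\chi(\omega_X) \le h^0(\Omega^2_{X_k}) \le p_g(F)+q(F)\left(\frac{kK_X^3}{K_F^2}+1\right).
$$
The claim follows from (S5) by letting $k \to \infty$. By the claim, \eqref{eq: P2 albdim 1} and (S5), the right hand side of \eqref{eq: main P2} is at most $(38+\frac{11}2)K_X^3$.
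\end{proof}

\subsection{The case of Albanese dimension at least two}
The next proof combines Pardini's covering trick \cite{Pardini} with Okounkov bodies \cite{Lazarsfeld_Mustata}.

\begin{lemma} \label{lem: P2}
If $\dim a(X) \ge 2$, then $P_2(X) \le \frac43K_X^3$.
\end{lemma}

\begin{proof}
By the vanishing theorem, $P_2(X)$ is the continuous rank of $2K_X$, and it is multiplicative in \'etale covers. If $\dim a(X)=3$, the result is therefore the Clifford-Severi inequality $\vol(2K_X) \ge 3!\,h^0_a(2K_X)$ \cite{Barja,BPS}.

Let $\dim a(X)=2$. Pull back a resolution of $X$ by the multiplication by $n$ on $A$, and call the result $a_n: X_n \to A$. Let $L$ be the pullback of $2K_X$. Fix a very ample divisor $H$ on $A$. Take a flag $S \supset C \ni p$, where $S \in a_n^*|H|$ is general and $C$ is a component of a general fiber of $a_n|_S$. Then $C$ has genus $g \ge 2$, independent of $n$, and $(L \cdot C)=4g-4$.

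Let $\Delta \subset \mathbb R^3$ be the Okounkov body of $L$. Its volume is $\frac16L^3=\frac43n^{2q}K_X^3$. On $\Delta$, the three coordinates are non-negative and bounded respectively by
$$
\frac{L^3}{(L^2 \cdot S)}=O(n^2), \qquad \frac{(L^2 \cdot S)}{(L \cdot C)}=O(n^{2q-2}), \qquad 4g-4.
$$
For a point $\mathbf v$ in the projection of $\Delta$ to the first two coordinates, let $\delta(\mathbf v)$ be the length of the fiber over $\mathbf v$. The function $\delta$ is concave and upper semicontinuous. If $\mathbf v \in \ZZ^2$, let $V_{\mathbf v}$ be the space of leading terms on $C$ of the bicanonical forms whose first two orders of vanishing are $\mathbf v$. Then $\sum\dim V_{\mathbf v}=n^{2q}P_2(X)$.

Suppose that $V_{\mathbf v} \ne 0$, with moving part of degree $e$. Fix $m_0$ such that $|m_0L|$ restricts to a free birational series $W$ on $C$. The series $V_{\mathbf v}^mW$ is birational, so its $k$-th power has dimension $k(me+m_0(4g-4))+O(1)$. Hence
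$$
\delta\left(\frac{m\mathbf v}{m+m_0}\right) \ge \frac{me+m_0(4g-4)}{m+m_0}.
$$
Letting $m \to \infty$ gives $\delta(\mathbf v) \ge e$, and using $W$ alone gives $\delta(0) \ge 4$. By the theorems of Clifford and Riemann-Roch, $e \ge 2$ if $\dim V_{\mathbf v}=2$, and $e \ge \dim V_{\mathbf v}+1$ if $\dim V_{\mathbf v} \ge 3$. So $\dim V_{\mathbf v}$ is at most the number of $u \in \{0,2,4,5,6,\ldots\}$ with $u \le \delta(\mathbf v)$.

Let $w_u^2$ be the area of the convex set $\{\delta \ge u\}$, with $w_u \ge 0$. Counting lattice points, we obtain
$$
n^{2q}P_2(X) \le w_0^2+w_2^2+w_4^2+\sum_{u \ge 5}w_u^2+O(n^{2q-2}).
$$
The function $w_u$ is non-increasing, and it is concave on $[0,4]$ by the Brunn-Minkowski inequality. Therefore $\sum_{u \ge 5}w_u^2 \le \int_4^\infty w_u^2\,du$. Moreover, as $2w_2 \ge w_0+w_4$,
$$
\int_0^4w_u^2\,du \ge \frac23\left(w_0^2+w_4^2+w_2(w_0+w_4)+2w_2^2\right) \ge w_0^2+w_2^2+w_4^2.
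$$
Since $\int_0^\infty w_u^2\,du$ is the volume of $\Delta$, we conclude by letting $n \to \infty$.
\end{proof}

For $3$-folds of Albanese dimension two, Z. Jiang \cite[Proposition 4.3]{Jiang} proved that $K_X^3 \ge 2$. In one situation we need more.

\begin{lemma} \label{lem: q=2}
If $\dim a(X)=q=2$ and $\chi(a_*\omega_X)=0$, then $K_X^3 \ge \frac{10}3$.
\end{lemma}

\begin{proof}
\textbf{Step 1}. Put $\CV=a_*\omega_X$. Let $D \subset A$ be a general very ample curve, or a general translate of an elliptic curve, and let $S=a^{-1}(D)$. Then $\CV|_D=a_*\omega_{S/D}$ has positive degree. Indeed, otherwise $S$ would be a locally trivial fibration over an \'etale cover of $D$, whereas $K_{S/D}=K_X|_S$ is nef and big.

By the Chen-Jiang decomposition \cite[Theorem A]{PPS}, $\CV$ is a direct sum of sheaves $\eta \otimes p^*\CF$, where $\eta$ is a torsion line bundle, $p$ is a quotient of $A$ with connected fibers, and $\CF$ is M-regular. As $\chi(\CV)=0$ and $c_1(\CV) \ne 0$, there is such a summand where $p$ maps onto an elliptic curve and $\CF$ is an ample indecomposable bundle. If $r$ is its rank, then $\CF$ is semistable of slope at least $\frac1r$.

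By the universal property of $a$, the map $p \circ a$ has connected fibers. Let $F$ be a general one. By \eqref{eq: Xiao} applied to $K_X-\eta$,
$$
K_X^3 \ge K_X^3-N^3 \ge \frac1r\left(K_F^2+(K_F \cdot P)+P^2\right),
$$
where $P$ is the moving part of an $r$-dimensional subspace of $H^0(K_F-\eta)$. Denote the sum in parentheses by $\Sigma$. It suffices to prove that $\Sigma \ge \frac{10}3r$.

\textbf{Step 2}. On the elliptic curve $D=a(F)$, the bundle $a_*\omega_F$ has positive degree and has the summand $(\eta|_D)^{\oplus r}$. By the Leray spectral sequence and duality,
\begin{equation} \label{eq: eta}
h^0(K_F-\eta) \ge r+1, \qquad h^1(F,\eta) \ge r+h^0(F,\eta).
\end{equation}
Let $F \to D' \to D$ be the Stein factorization. If $g(D') \ge 2$, then $K_F^2 \ge 8$. If $g(D')=1$, then by \eqref{eq: eta} an \'etale base change of $F \to D'$ has positive relative irregularity, so $K_F^2 \ge 4\chi(\omega_F)$ by \cite[Corollary 1]{Xiao}. Thus $K_F^2 \ge 4$ in any case, and we may assume that $r \ge 2$.

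\textbf{Step 3}. Suppose that $P$ is composed with a pencil, with general member $G \subset F$. If the pencil is irrational, then $K_F^2 \ge (K_F \cdot P) \ge 2r$, and we are done.

Let it be rational. If $(K_F \cdot G)=2$, then $G^2=0$ by the Hodge index theorem and parity. So the pencil is a genus two fibration over $\PP^1$. It has no multiple fibers, so $\pi_1(G) \to \pi_1(F)$ is surjective. Hence $h^1(F,\eta) \le h^1(G,\eta)=1+h^0(F,\eta)$, contrary to \eqref{eq: eta}. Thus $(K_F \cdot G) \ge 3$, and
$$
\Sigma \ge \max\{4,3r-3\}+3r-3 \ge \frac{10}3r.
$$

\textbf{Step 4}. Suppose that $P$ is big, so that $r \ge 3$. By (S3) and \eqref{eq: eta}, $P^2 \ge 2r-4$ and $K_F^2 \ge 2r-2$. The Hodge index theorem gives $(K_F \cdot P) \ge 2r-3$. Hence $\Sigma \ge 6r-9$, which suffices for $r \ge 4$. If $r=3$ and $(K_F \cdot P)=3$, then the image of $P$ in $F$ has self-intersection at least $3$ by parity, contrary to the Hodge index theorem. So $\Sigma \ge 4+4+2$ for $r=3$.
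\end{proof}

\begin{prop} \label{prop: albdim 2}
If $\dim a(X) \ge 2$, then \eqref{eq: main P2} holds strictly.
\end{prop}

\begin{proof}
We use the following known bounds. If $\dim a(X)=3$, then $K_X^3 \ge 12\chi(\omega_X) \ge 0$ \cite{Barja,Zhang} and $K_X^3 \ge 12$ \cite[Theorem 1.4]{Jiang}. If $\dim a(X)=2$, then $K_X^3 \ge 4\chi(a_*\omega_X) \ge 0$ \cite[Corollary B]{Barja}. By Kawamata's product formula \cite{Kawamata}, $K_X^3 \ge 6\vol(Y)$ if a resolution of $X$ is fibered over a surface $Y$, and $K_X^3 \ge 6(g-1)K_F^2$ if $X$ is fibered over a curve of genus $g \ge 2$ with general fiber $F$.

\textbf{Step 1}. If $\dim a(X)=2$, let $Y$ be a smooth model of the base of the Albanese fibration. Then $\chi(\omega_X)=\chi(a_*\omega_X)-\chi(\omega_Y)$ by \cite{Kollar}, and $0 \le 4\chi(\omega_Y) \le \vol(Y)$ by \cite{Pardini}. So in both Albanese dimensions, $\chi(\omega_X) \ge -\frac1{24}K_X^3$. Since $\frac{76}3+\frac{11}{24}+\frac{69}4<44$, Lemma \ref{lem: P2} proves the proposition whenever
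\begin{equation} \label{eq: 4q}
K_X^3 \ge 4(q-1).
\end{equation}

\textbf{Step 2}. We prove \eqref{eq: 4q} for $q \ge 3$. If $X$ is fibered over a curve of genus $g \ge 2$, then $q(F) \ge 1$ and $q \le g+q(F)$. By (S5),
$$
K_X^3 \ge 12(g-1)q(F) \ge 6(q-1).
$$
Assume that there is no such fibration. If $X$ is birationally fibered over a smooth surface $Y$ of maximal Albanese dimension with $q(Y) \ge 3$, then $Y$ is of general type, and $K_X^3 \ge 12q(Y)$ by (S5). This settles the case $\dim a(X)=2$.

If $\dim a(X)=3$, then by \cite[Theorem B]{Pareschi_Popa}, $X$ is birationally fibered over a smooth variety $Y$ of maximal Albanese dimension with $0 \le \dim Y \le 2$ and
$$
\chi(\omega_X) \ge q-3-\left(q(Y)-\dim Y\right).
$$
If $q(Y)=\dim Y$, then $K_X^3 \ge 12\max\{1,q-3\} \ge 4(q-1)$. Otherwise $Y$ is a surface with $q(Y) \ge 3$, and $K_X^3 \ge 12\max\{q(Y),q-1-q(Y)\} \ge 6(q-1)$.

\textbf{Step 3}. Let $q=2$, and suppose that \eqref{eq: 4q} fails. Then $\chi(a_*\omega_X)=0$ and $\vol(Y)=0$ for the surface $Y$ of Step 1. So $\chi(\omega_X)=0$. If $P_2(X) \le 4$, then $19P_2(X)+69 \le 145<44K_X^3$ by Lemma \ref{lem: q=2}. If $P_2(X) \ge 5$, then $19P_2(X)+69<33P_2(X) \le 44K_X^3$ by Lemma \ref{lem: P2}.
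\end{proof}

\subsection{Main theorem}

\begin{theorem} \label{thm: inequality}
The inequality \eqref{eq: main} holds for $X$. It is an equality if and only if the Albanese fibration $f: X \to B$ is a fibration by $(1,2)$-surfaces and every $b \in B$ attains the equality in Proposition \ref{prop: local}. In this case $l_2(X)=\frac{23}8\nu$, where $\nu$ is the number of points with $\kappa_b>0$, and a smooth model of $X$ has fundamental group $\pi_1(B)$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop: albdim 1} and \ref{prop: albdim 2}, we may assume that $X$ is as in \S\ref{section: geometry}. By Propositions \ref{prop: formula} and \ref{prop: local},
$$
l_2(X) \le \left(\frac32+\frac6{19}\right)\epsilon(X)=\frac{69}{38}\epsilon(X),
$$
with equality exactly under the stated condition. In that case $\epsilon(X)=\frac{19}{12}\nu$, so $l_2(X)=\frac{23}8\nu$. Because of the section $\Gamma$, every fiber of a smooth model has a reduced component. Since the general fiber is simply connected, the last assertion follows from \cite[Lemma 1.5]{Nori}.
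\end{proof}

\section{$3$-folds attaining the equality: classification and examples} \label{section: classification}

\subsection{The two local models}
On a hypersurface $z^2=h(x_0,x_1,y)$ of degree $10$ in $\PP(1,1,2,5)$ over a curve with parameter $t$, the sheaf $\omega(-1)$ is generated by
$$
\Omega=\frac1z\left(2y\,dx_0 \wedge dx_1+(x_0\,dx_1-x_1\,dx_0) \wedge dy\right) \wedge dt.
$$
For the hypersurface defining a model of type II, we use $ds$ instead of $dt$ and write $\widetilde\Omega$.

\begin{lemma} \label{lem: models}
Consider a model of type I or II whose generic fiber has canonical singularities. It is normal, and its canonical divisor is $\QQ$-Cartier and relatively ample.
\begin{itemize}
\item[(1)] In type I, the Cartier index is one. The canonical forms are spanned by $x_i\Omega$. The bicanonical forms are spanned by $x_ix_j\Omega^2$ and $y\Omega^2$, and they have no base point.
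\item[(2)] In type II, the Cartier index is four. The canonical forms are spanned by $sx_i\widetilde\Omega$. The bicanonical forms are spanned by $x_ix_j\widetilde\Omega^2$ and $sy\widetilde\Omega^2$. They have a single base point, of type $\frac14(1,1,3)$, and the local intersection number of three general members there is $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Both hypersurfaces are regular in codimension one, hence normal. The first one misses the singular locus of $\PP(1,1,2,5)$, and (1) follows by adjunction. On the second, $\iota$ acts freely in codimension one and $\iota^*\widetilde\Omega=-\widetilde\Omega$. Taking invariants gives the forms in (2). The forms $x_i^4\widetilde\Omega^4$ and $y^2\widetilde\Omega^4$ are invariant without common zeros, so the index divides four.

The only bicanonical base point is $s=x_0=x_1=z=0$. In the chart $y=1$, the equation eliminates $s$, with $s \equiv z^2$ modulo $(x_0,x_1)^2$. The involution lifts to $(x_0,x_1,z) \mapsto (ix_0,ix_1,-iz)$. So the point has type $\frac14(1,1,3)$. The base ideal $(x_0,x_1)^2+(z^2)$ has multiplicity $8$ on the cover of degree four.
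\end{proof}

\subsection{Classification}

\begin{theorem} \label{thm: classification}
A minimal irregular $3$-fold $X$ of general type attains the equality in \eqref{eq: main} if and only if its Albanese image is a curve $B$ and its canonical model is of type I or II over every $b \in B$. The points of type II are those with $\kappa_b>0$.
\end{theorem}

\begin{proof}
Under either condition, $X$ is as in \S\ref{section: geometry}, and we keep the notation used there.

\textbf{Step 1}. Suppose that $(\kappa_b,\tau_b)$ is $(0,0)$ or $(2,3)$. Then $\CS_b=t^{-\kappa_b/2}\Sym^2\CE_{1,b}$, so $Q$ is $\PP(1,1,2)$ over $\CO=\CO_{B,b}$. The normalization $W_b$ of $Q$ in $\CC(X)$ is given over $\CO$ by $z^2=h(x_0,x_1,y)$, where $t^2 \nmid h$. The coordinates can be chosen so that
$$
\sigma_i=\lambda x_i\Omega, \qquad u_3=\lambda^2t^{-\kappa_b/2}y\,\Omega^2
$$
for some $\lambda \in \CC(B)^*$. Let $\gamma$ be the coefficient of $y^5$ in $h$. Put $p=\ord_b\lambda$ and $c=\ord_b\gamma$. Along $\Gamma$, the Jacobian of $x_0\Omega$ and $x_1\Omega$ is a constant multiple of $(z/y)\Omega^3$, and $z^2=\gamma y^5$. Together with \eqref{eq: order}, this gives
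\begin{equation} \label{eq: pc}
n_b=c-2p+\frac32\kappa_b, \qquad \zeta+2a=m\left(2p-\frac12\kappa_b\right).
\end{equation}

If the canonical model is of type I over $b$, then Lemma \ref{lem: models} gives $\kappa_b=\tau_b=\beta_b=0$ and $p=c=0$. If it is of type II, then $(\kappa_b,\tau_b,\beta_b)=(2,3,\frac12)$. In this case the coordinates of $W_b$ are $x_i$, $sy$ and $s^3z$, and $s\Omega=2\widetilde\Omega$, so that $p=c=1$. By \eqref{eq: pc}, $n_b$ is $0$ or $2$ respectively. Thus the ``if'' part follows from Theorem \ref{thm: inequality}.

From now on, suppose that the equality holds in \eqref{eq: main}. If $\kappa_b=0$, then $\beta_b=n_b=0$. By \eqref{eq: zeta} and \eqref{eq: pc}, $p=c=0$. After rescaling $y$ and $z$ by units, $W_b$ is of type I. In the next three steps, we treat the case $(\kappa_b,\tau_b,\beta_b,n_b)=(2,3,\frac12,2)$.

\textbf{Step 2}. We show that $m=2$ and $p=c=1$. By Corollary \ref{coro: beta} (3), $\zeta=\frac m2$. So $a=m(p-\frac34)$ and $p \ge 1$. As $a \notin \ZZ$, $\pi(E)$ is a point. On its index one cover $U$, write $\sigma_i=\xi_i\Omega_U$ and $u_3=\xi_2\Omega_U^2$. The functions $\xi_0/\sqrt t$ and $\xi_1/\sqrt t$ are integral over $U$, and the form
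$$
\Theta=d(\xi_0/\sqrt t) \wedge d(\xi_1/\sqrt t) \wedge d\xi_2
$$
does not depend on the sign of $\sqrt t$. Hence $\Theta$ is a regular multiple of $\Omega_U$. So its logarithmic order along $E$ is at least $1+a$. On the other hand, with $\psi=\xi_0/\sqrt t$,
$$
\Theta=\psi^4\,\frac{d\psi}\psi \wedge d\left(\frac{x_1}{x_0}\right) \wedge d\left(\frac y{x_0^2}\right).
$$
Here $\psi$ has order $\frac\zeta2>0$, and the last two functions restrict to algebraically independent functions on $E$. So the logarithmic order is exactly $2\zeta=m$. The inequality $m \ge 1+m(p-\frac34)$ forces $m=2$ and $p=1$. Then $c=1$ by \eqref{eq: pc}. Since $m=2$, we have $h=th'$, and we may take $h'$ monic in $y$.

\textbf{Step 3}. We show that $W_b$ is not canonical along a curve. Away from the vertex, $\CE_{2,b}$ generates the sheaf $t\omega_{W_b}^2$. So every prime divisor $G$ over $W_b$ whose center is a curve in the fiber satisfies
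\begin{equation} \label{eq: discrepancy}
\ord_G(t)+2a(G,W_b) \ge 0,
\end{equation}
because the left hand side is the order along $G$ of a general form in $\CE_{2,b}$.

Since $(\pi^*K \cdot M \cdot F')=2$, some component $G$ of the fiber of $X'$ over $b$ has $(\pi^*K \cdot M \cdot G)>0$. By Corollary \ref{coro: beta} (3), $G$ does not appear in $Z_b$. So $G \ne E$, and $\Lambda=\phi(G)$ is a curve. Moreover, $X \dashrightarrow Q$ is a morphism at the generic point of $\pi(G)$. If $G$ were $\pi$-exceptional, this would give $(\pi^*K \cdot M \cdot G)=0$. Thus $G$ is a divisor on $X$ outside the fixed part, and \eqref{eq: discrepancy} is an equality for $G$. Hence $a(G,W_b)<0$.

\textbf{Step 4}. By Step 3, the branch divisor $th'=0$ has, transversally to $\Lambda$, either a point of multiplicity $\mu \ge 4$ or a triple point with an infinitely near triple point \cite[II.8, III.7]{BHPV}. In the first case, blowing up $\Lambda$ gives a divisor for which the order of $t$ and the discrepancy are $(1,1-\frac\mu2)$ if $\mu$ is even, and $(2,3-\mu)$ if $\mu$ is odd. Both contradict \eqref{eq: discrepancy}.

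So we are in the second case, and the infinitely near point lies on the branch $t=0$. Then $h'|_{t=0}$ vanishes to order at least four along $\Lambda$. Since $h'$ is monic of degree five in $y$, we may change $y$ so that $\Lambda=\{t=y=0\}$. Now $h' \in (t,y^2)^2$, that is,
$$
h=t\left(y^5+g_2y^4+tg_4y^3+tg_6y^2+t^2g_8y+t^2g_{10}\right).
$$
Substituting $(s^2,sy,s^3z)$ for $(t,y,z)$ yields a model of type II with the same generic fiber. Since $p=1$ and $s\Omega=2\widetilde\Omega$, its module of bicanonical forms is $\CE_{2,b}$.

\textbf{Step 5}. Take the normalization of $Q$ in $\CC(X)$, and replace it by the model of Step 4 over each of the $\nu$ points with $\kappa_b>0$. We obtain a normal $3$-fold $W \to B$ which is everywhere of type I or II. By Lemma \ref{lem: models},
$$
8K_{W/B}^3=M^3+2\nu=M^3+4\sum_b\beta_b=8K^3.
$$
Pluricanonical forms on $X$ are regular on $W$, and $K_X$ is semiample. So on a common resolution, the pullback of $K_W$ exceeds that of $K_X$ by an effective $\QQ$-divisor. After adding enough fibers, both are nef and big, and they have the same volume. By \cite[Theorem A]{FKL}, they coincide. Hence $W$ is the relative canonical model of $X$ over $B$. It is the canonical model, because the Albanese map factors through the latter.
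\end{proof}

\subsection{Examples} \label{subsection: examples}

\begin{prop} \label{prop: example}
Let $q \ge 1$, $k \ge 1$ and $e \gg 0$ be integers. There is a minimal $3$-fold $X$ of general type with $q(X)=q$,
$$
K_X^3=\frac{17}2k+8e+6(q-1), \qquad \chi(\omega_X)=4k+6e+3(q-1),
$$
whose singularities are $20k$ points of type $\frac12(1,1,1)$ and $2k$ points of type $\frac14(1,1,3)$. Thus $l_2(X)=\frac{23}4k$, and $X$ attains the equality in \eqref{eq: main}.
\end{prop}

\begin{proof}
Let $B$ be a curve of genus $q$. Let $\widetilde B \to B$ be a double cover branched at $2k$ points, defined by a line bundle $\CN$ of degree $k$, and let $s$ be the tautological section of the pullback of $\CN$. Let $\CA$ be a line bundle of degree $e$ on $B$. Consider the split $\PP(1,1,2,5)$-bundle over $B$ whose coordinates $x_i$, $y$, $z$ are sections of
$$
\CO(1), \qquad \CO(2) \otimes \CN \otimes \CA^2, \qquad \CO(5) \otimes \CN^3 \otimes \CA^5.
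$$
In its pullback to $\widetilde B$, let $\widetilde X$ be the hypersurface
$$
z^2=sy^5+g_{10}(x_0,x_1),
$$
where $g_{10}$ has general coefficients in $H^0(B,\CN^6 \otimes \CA^{10})$. It is quasi-smooth, by Bertini's theorem where $(x_0,x_1) \ne 0$ and by inspection elsewhere. Its only singularities are the $2k$ points $s=x_0=x_1=z=0$.

Let $X=\widetilde X/\iota$, with $\iota$ as in Definition \ref{def: models}. Over each branch point, $\iota$ fixes the singular point and the ten points $y=z=g_{10}=0$, and nothing else. The former gives a point of type $\frac14(1,1,3)$, by Lemma \ref{lem: models}. At the latter, $s,y,z$ are local coordinates, so we get points of type $\frac12(1,1,1)$. In particular, $X$ is $\QQ$-factorial and terminal. The general fiber of $X \to B$ is a $(1,2)$-surface, so $q(X)=q$.

By adjunction, $\omega_{\widetilde X/\widetilde B}=\CO(1) \otimes \CN^2 \otimes \CA^3$, which is ample. So $K_X$ is ample. The curve $x_0=x_1=0$ is a section on which $y$ never vanishes. Hence $\CO(1)^3=-(k+2e)$ on $\widetilde X$, and
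$$
2K_X^3=K_{\widetilde X}^3=-(k+2e)+6(2k+3e)+3(4q-4+2k).
$$
Finally, $\iota$ preserves the relative forms corresponding to $x_0$ and $x_1$. So $\CE_1=(\CN^2 \otimes \CA^3)^{\oplus 2}$, and \eqref{eq: chi} gives the value of $\chi(\omega_X)$.
\end{proof}

\end{document}
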